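\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate,a4,hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vn}[1]{\lVert #1\rVert}
\DeclareMathOperator{\LIM}{LIM}
\newcommand{\exsub}{\operatorname{ex-subLIM}}
\newcommand{\exsuper}{\operatorname{ex-superLIM}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

\title{A short proof of the convergence theorem for viscosity solutions of Hamilton-Jacobi equations and non-linear semigroups}
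\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kraaij's convergence theorem for viscosity solutions of $f-\lambda Hf=h$, which carries the method of semi-relaxed limits over to pairs of upper and lower Hamiltonians on a converging sequence of spaces.

The subsolution property is written as one inequality between two suprema. With an asymptotic supremum in place of the usual one, this inequality can be proven for the approximating sequence itself, and it then passes to the limit term by term. Convergence of the associated semigroups follows from the Crandall-Liggett error estimate.

\noindent\emph{Keywords: Hamilton-Jacobi equation; viscosity solutions; semi-relaxed limits; pseudo-resolvents; non-linear semigroups}

\noindent\emph{MSC2020 classification: 49L25, 47H20}
\end{abstract}

\section{Introduction}

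A non-linear evolution can be described by a generator $H$, by the resolvent $R(\lambda)=(I-\lambda H)^{-1}$, or by the semigroup $V(t)=\lim_m R(t/m)^m$. Approximation theory asks when convergence of the first object carries over to the other two.

If $f-\lambda Hf=h$ has classical solutions, the answer is provided by \cite{CL71,BrPa72,Ku73}. Hamilton-Jacobi equations usually have only viscosity solutions \cite{CL83}. For these, Barles and Perthame \cite{BaPe88} obtained convergence by combining semi-relaxed limits with a comparison principle. Feng and Kurtz \cite[Chapters 6 and 7]{FK06} adapted this method to the large deviations of Markov processes, and Kraaij \cite[Theorems 5.7 and 6.1]{Kr19} removed its dependence on an underlying process. His theorems allow for
\begin{enumerate}[(1)]
\item equations on spaces $X_n$ that approach $X$ only inside an auxiliary space;
\item an upper and a lower Hamiltonian, both before and after taking the limit;
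\item limiting Hamiltonians whose values are functions on a larger space $Y$.
\end{enumerate}
Applications are found in \cite{Kr19b,Kr19c}. For related results under different hypotheses, see \cite{BKN23} on convex monotone semigroups and \cite{MvG25} on varying Banach spaces.

\smallskip

The proof in \cite{Kr19} is the only one we know in this generality. We replace each of its three parts.
\begin{itemize}
\item \emph{Stability.} In \cite{Kr19} one tracks almost optimal points along subsequences, derives a family of perturbed inequalities in the limit, and converts these into the subsolution property with a corrected form of \cite[Lemma 7.8]{FK06}. We use instead that $u$ is a subsolution precisely if
\begin{equation}\label{eqn:criterion}
\sup\,(u-f)\le\sup\,\bigl(u\wedge(h+\lambda g)-f\bigr)
\end{equation}
for all test pairs $(f,g)$. The equi-continuity hypothesis makes the resolvents contractive for an \emph{asymptotic supremum} $S$. A distinction of two cases then gives \eqref{eqn:criterion}, with $S$ for $\sup$, before the limit is taken.
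\item \emph{Extension from a dense set of data.} In \cite{Kr19} the limiting operator is first extended by \cite[Lemma A.11]{FK06}, and then shown to be a limit by comparing four approximating sequences. We obtain existence and continuity of the limit together, from one Cauchy estimate.
\item \emph{Semigroups.} In \cite{Kr19} this step uses viscosity theory for an enlarged generator, a product Banach space and Kurtz's approximation theorem \cite{Ku73}. We need only the Crandall-Liggett theorem, which already occurs in the statement.
\end{itemize}
The resulting proof of the main result, Theorem \ref{thm:resolvents}, quotes nothing from the literature. Several of its ideas are inherited. Applying the resolvent identity with a small parameter, together with Lemma \ref{lem:viscosity}(b), is taken from \cite[Proposition 5.8]{Kr19}, which builds on \cite[Lemma 7.14]{FK06}. Proposition \ref{prop:closure} is a version of \cite[Proposition 3.24]{Kr19}. Treating a sequence of functions as one object is in the spirit of \cite{Ku73}, and passing from resolvents to semigroups by a uniform error estimate goes back to \cite{BrPa72}.

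\smallskip

Two points in the statement of \cite{Kr19} need adjusting, whichever proof is used. Its equi-continuity hypothesis is printed in a form that constant functions violate, so we assume a weaker one. The theorem then fails for certain completely regular spaces. We therefore take $X$ to be a $k_\bR$-space, which covers all metrizable and all locally compact spaces. Details are in Remark \ref{rem:formulation}. In return for no further work, we find that the limit is a viscosity solution for every $h\in C_b(X)$, and not only on the dense set where comparison is assumed.

Section \ref{sec:basic} states a special case, and Section \ref{sec:prelim} sets up the framework. Resolvents are treated in Section \ref{sec:resolvents} and semigroups in Section \ref{sec:semigroups}. The appendix concerns the topology of $X$.

\section{A basic convergence result}\label{sec:basic}

The case of a single metrizable space is a good one to keep in mind. The terminology is explained in Section \ref{sec:prelim}; buc convergence is bounded convergence that is uniform on compact sets.

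\begin{theorem}
Let $X$ be metrizable, let $H,H_n\subseteq C_b(X)\times C_b(X)$, and let $R_n$ be contractive pseudo-resolvents on $C_b(X)$. Assume the following.
\begin{enumerate}[(a)]
\item $R_n(\lambda)h$ is a viscosity solution of $f-\lambda H_nf=h$ for all $n,\lambda,h$.
\item For compact $K$ and $\delta,\lambda_0>0$ there is a compact $\hat K$ such that, for all $n$, $\lambda\le\lambda_0$ and $a,b\in C_b(X)$,
\[
\sup_K\,(R_n(\lambda)a-R_n(\lambda)b)\le\delta\sup_X\,(a-b)^++\sup_{\hat K}\,(a-b)^+.
\]
\item Every pair in $H$ is a buc limit of pairs in $H_n$.
\item Comparison holds for $f-\lambda Hf=h$, for all $\lambda>0$ and all $h$ in a quasi-dense set.
\end{enumerate}
Then there is a contractive pseudo-resolvent $R$ on $C_b(X)$ such that $R(\lambda)h$ is a viscosity solution of $f-\lambda Hf=h$, and $R_n(\lambda)h_n\to R(\lambda)h$ buc whenever $h_n\to h$ buc.
\end{theorem}

This follows from Theorem \ref{thm:resolvents} on taking all spaces equal to $X$, and for $\cQ$ the non-empty compact subsets of $X$. The asymptotic supremum is then $S(w_n)=\sup_K\limsup_n\sup_Kw_n$.

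\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Spaces are non-empty, completely regular and Hausdorff. We call $X$ a \emph{$k_\bR$-space} if every real function whose restrictions to compact sets are continuous is itself continuous. The Baire measurable functions $X\to[-\infty,\infty]$ form the set $M(X)$. Its bounded members form $M_b(X)$, its lower semi-continuous members that are bounded below form $LSC_l(X)$, and $USC_u(X)=-LSC_l(X)$. We write $\vn\cdot$ for the supremum norm, $u^+=u\vee0$, and $u^*,u_*$ for the upper and lower semi-continuous envelopes.

A function $h\in C_b(X)$ lies in the \emph{quasi-closure} of $G\subseteq C_b(X)$ if there is an $r>0$ such that $h$ can be approximated uniformly on each compact set by functions $k\in G$ with $\vn k\le r$. The set $G$ is \emph{quasi-dense} if its quasi-closure is $C_b(X)$.

A map $T$ is \emph{contractive} if $\sup(Ta-Tb)\le\sup(a-b)$ for bounded $a,b$ in its domain. Such a map commutes with adding a constant to a bounded function, and $\vn{Ta}\le\vn a$ if $T0=0$. A \emph{pseudo-resolvent} on a set $B$ with $C_b(X)\subseteq B\subseteq M(X)$ is a family of maps $R(\lambda):B\to B$, $\lambda>0$, with $R(\lambda)0=0$ and
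\begin{equation}\label{eqn:resolvent}
R(\lambda)h=R(\theta\lambda)\bigl((1-\theta)R(\lambda)h+\theta h\bigr),\qquad0<\theta<1.
\end{equation}
A family of maps $T(s)$ on a subset of $C_b(X)$ is \emph{locally strictly equi-continuous} if for every compact $K$ and all $\delta,s_0>0$ there is a compact $\hat K$ such that
\[
\sup_K|T(s)a-T(s)b|\le\delta\vn{a-b}+\sup_{\hat K}|a-b|\qquad\text{for all }a,b\text{ and }s\le s_0.
\]

\subsection{Viscosity solutions}

Let $\gamma:Y\to X$ be a continuous surjection, through which functions on $X$ are regarded as functions on $Y$. Let $H_\dagger\subseteq LSC_l(X)\times USC_u(Y)$ and $H_\ddagger\subseteq USC_u(X)\times LSC_l(Y)$. Pairs $(f,g)$ with $f$ identically infinite are excluded. The \emph{reflection} of an operator is obtained by replacing each $(f,g)$ by $(-f,-g)$.

\begin{definition}
An upper semi-continuous $u:X\to\bR$ that is bounded above is a \emph{subsolution} of $f-\lambda H_\dagger f=h$ if for each $(f,g)\in H_\dagger$ there are $y_k\in Y$, at which the following expressions are defined, with
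\begin{equation}\label{eqn:subsolution}
(u-f)(y_k)\to\sup_X\,(u-f),\qquad\limsup_k\,(u-\lambda g-h)(y_k)\le0.
\end{equation}
A function $v$ is a \emph{supersolution} of $f-\lambda H_\ddagger f=h$ if $-v$ is a subsolution for the reflection of $H_\ddagger$ and right-hand side $-h$. A \emph{viscosity solution} of the pair of equations is a function with both properties. \emph{Comparison} holds if $u\le v$ for every subsolution $u$ and supersolution $v$.
\end{definition}

\begin{lemma}\label{lem:viscosity}
\begin{enumerate}[(a)]
\item Let $h\in C_b(X)$. A bounded upper semi-continuous function $u$ is a subsolution of $f-\lambda H_\dagger f=h$ if and only if \eqref{eqn:criterion} holds for all $(f,g)\in H_\dagger$, with suprema over $Y$.
\item Let $Y=X$ and $(f,g)\in H_\dagger$. Every subsolution $u$ for the right-hand side $h=f-\lambda g$ satisfies $u\le f$.
\end{enumerate}
\end{lemma}

\begin{proof}
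(a) The number $m=\sup(u-f)$ is finite. Inequality \eqref{eqn:criterion} says that along some sequence both $u-f$ and $h+\lambda g-f$ are at least $m-o(1)$. Since $u-f\le m$, and the difference of the two functions is $u-\lambda g-h$, this is the same as \eqref{eqn:subsolution}.

(b) Test with $(f,g)$, for which $u-\lambda g-h=u-f$ along the sequence in \eqref{eqn:subsolution}.
\end{proof}

\subsection{Converging spaces and the asymptotic supremum}

The following setting, that of \cite[Section 3.6]{Kr19}, is in force from now on.

\begin{assumption}\label{ass:spaces}
We are given spaces $X_n,X,Y,\cX,\cY$, where $X$ is a $k_\bR$-space. There are Baire measurable maps $\eta_n:X_n\to\cX$ and $\hat\eta_n:X_n\to\cY$, Baire measurable injections $\eta:X\to\cX$ and $\hat\eta:Y\to\cY$, and continuous surjections $\gamma:Y\to X$ and $\hat\gamma:\cY\to\cX$, with $\hat\gamma\hat\eta_n=\eta_n$ and $\hat\gamma\hat\eta=\eta\gamma$. We write $z_n\to x$ for $\eta_n(z_n)\to\eta(x)$.

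For $q$ in a directed set $\cQ$ there are non-empty compact sets $K_n^q\subseteq X_n$, $K^q\subseteq X$ and $\hat K^q\subseteq Y$, increasing in $q$, such that $\gamma(\hat K^q)\subseteq K^q$ and:
\begin{enumerate}[(a)]
\item if $z_n\in K_n^q$, then every subsequence has a further subsequence along which $\hat\eta_n(z_n)\to\hat\eta(y)$ for some $y\in\hat K^q$;
\item for each compact $K\subseteq X$ there is a $q$ such that every $x\in K$ is the limit of a sequence $z_n\in K_n^q$.
\end{enumerate}
\end{assumption}

For functions $f_n$ on $X_n$ and $f$ on $X$, the notation $\LIM f_n=f$ means that $\sup_n\vn{f_n}<\infty$, and that $f_n(z_n)\to f(x)$ whenever $q\in\cQ$, $z_n\in K_n^q$ and $z_n\to x\in K^q$.

\begin{definition}
A \emph{$q$-path to $y\in\hat K^q$} is a sequence $z_n\in K_n^q$, indexed by an infinite subset of $\bN$, along which $\hat\eta_n(z_n)\to\hat\eta(y)$. It satisfies $z_n\to\gamma(y)\in K^q$, and we also call it a $q$-path to $\gamma(y)$. A \emph{path} is a $q$-path for some $q$.

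For functions $w_n:X_n\to[-\infty,\infty]$, the \emph{asymptotic supremum} is
\[
S(w_n)=\sup_{q\in\cQ}S_q(w_n),\qquad\text{where}\qquad S_q(w_n)=\limsup_{n}\,\sup_{K_n^q}w_n.
\]
\end{definition}

The spaces $\cX$ and $\cY$ play no role beyond the next lemma.

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(a)]
\item Every sequence $z_n\in K_n^q$ with an infinite index set contains a $q$-path. Hence $S_q(w_n)$ is the supremum of $\limsup w_n(z_n)$ over all $q$-paths.
\item For each compact $K\subseteq X$ there is a $q$ such that every point of $K$ has a $q$-path to it.
\item A uniformly bounded sequence satisfies $\LIM f_n=f$ if and only if $f_n(z_n)\to f(x)$ along every path to every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Assumption \ref{ass:spaces}(a); for the second claim, apply it to almost maximizers along a subsequence that realizes $S_q(w_n)$. Limits are unique, so if $z_n\in K_n^q$ and $z_n\to x$, every subsequence contains a $q$-path to $x$. This gives (b) and the `if' part of (c). Conversely, the missing indices of a path to $x$ can be filled in from a full sequence converging to $x$, by Assumption \ref{ass:spaces}(b). As $\cQ$ is directed, the result is a sequence of the kind tested by $\LIM$.
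\end{proof}

In particular, $\LIM w_n=w$ implies $S_q(w_n)\le\sup_{K^q}w$ and $S(w_n)=\sup_Xw$.

\subsection{Equi-continuity of operators and LIM}

\begin{definition}
Let $T_n$ be contractive maps between sets of functions on $X_n$, with $T_n0=0$. They are \emph{equi-continuous} if for all $q\in\cQ$ and $\delta>0$ there is a $\hat q\in\cQ$ such that
\begin{equation}\label{eqn:equi}
\sup_{K_n^q}\,(T_na-T_nb)\le\delta\sup_{X_n}\,(a-b)^++\sup_{K_n^{\hat q}}\,(a-b)^+
\end{equation}
for all $n$ and all $a,b$ in the domain of $T_n$ of which at least one is bounded.
\end{definition}

Letting $n\to\infty$ in \eqref{eqn:equi} has two consequences. If the $a_n$ are bounded functions and $a_n-b_n$ is uniformly bounded above, we may also let $\delta\downarrow0$, and obtain
\begin{equation}\label{eqn:Scontraction}
S(T_na_n-T_nb_n)\le S\bigl((a_n-b_n)^+\bigr).
\end{equation}
If $\LIM a_n=a$, $\LIM b_n=b$ and $\vn{a_n-b_n}\le C$, then using both orders of $a_n,b_n$ gives
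\begin{equation}\label{eqn:local}
S_q(|T_na_n-T_nb_n|)\le\delta C+\sup_{K^{\hat q}}|a-b|.
\end{equation}
For $a=b$ this shows that $\LIM(T_na_n-T_nb_n)=0$.

We say that linear spaces $E_n\subseteq M_b(X_n)$ \emph{approximate} $C_b(X)$ if, for some $M>0$, every $h\in C_b(X)$ equals $\LIM h_n$ for some $h_n\in E_n$ with $\vn{h_n}\le M\vn h$. Such $h_n$ are called \emph{approximants} of $h$.

\begin{proposition}\label{prop:closure}
Let $E_n$ approximate $C_b(X)$, and let $T_n:E_n\to M_b(X_n)$ be equi-continuous. Let $G$ consist of those $h\in C_b(X)$ for which $Th:=\LIM T_nh_n$ exists and is continuous for one, and hence every, sequence $h_n\in E_n$ with $\LIM h_n=h$.
\begin{enumerate}[(a)]
\item $G$ contains its quasi-closure.
\item Given a compact $K\subseteq X$ and $\delta>0$, take $q$ from Lemma \ref{lem:paths}(b) and $\hat q$ from \eqref{eqn:equi} for $q$ and $\delta/M$. Then
\[
\sup_K|Ta-Tb|\le\delta\vn{a-b}+\sup_{K^{\hat q}}|a-b|\qquad\text{for all }a,b\in G.
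\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $h$ be in the quasi-closure, with bound $r\ge\vn h$. Fix $q$ and $\varepsilon>0$, and take $\hat q$ for $\delta=\varepsilon/(2Mr)$. Choose $k\in G$ with $\vn k\le r$ and $|h-k|\le\varepsilon$ on $K^{\hat q}$. Applying \eqref{eqn:local} to approximants $h_n$ and $k_n$, we find that
\[
\limsup|T_nh_n(z_n)-Tk(x)|\le2\varepsilon\qquad\text{along every $q$-path to every $x$.}
\]
Any two paths are $q$-paths for a common $q$, and $\varepsilon$ is arbitrary. So the bounded sequences $T_nh_n(z_n)$ have one and the same limit along all paths to $x$, that is, $\LIM T_nh_n$ exists. By Lemma \ref{lem:paths}(b), the same estimate makes it a uniform limit of continuous functions $Tk$ on any given compact set. It is therefore continuous.

(b) Take approximants $b_n$ of $b$ and $e_n$ of $a-b$. Apply \eqref{eqn:local} to $a_n=b_n+e_n$ and $b_n$, and evaluate along $q$-paths to the points of $K$.
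\end{proof}

\section{Convergence of resolvents}\label{sec:resolvents}

\begin{definition}\label{def:exlim}
Let $H_{n,\dagger}\subseteq LSC_l(X_n)\times USC_u(X_n)$. A pair $(f,g)\in LSC_l(X)\times USC_u(Y)$ belongs to $\exsub H_{n,\dagger}$ if there are $(f_n,g_n)\in H_{n,\dagger}$ such that
\[
\LIM(f_n\wedge c)=f\wedge c\quad\text{for all }c\in\bR,\qquad\sup_n\sup_{X_n}g_n<\infty,
\]
and $\limsup g_n(z_n)\le g(y)$ along every path to a point $y\in Y$ on which $f_n(z_n)\to f(y)<\infty$. The operator $\exsuper H_{n,\ddagger}$ is defined by reflection.
\end{definition}

The first requirement implies that the $f_n$ are uniformly bounded below, and that $f_n(z_n)\to f(x)$ in $(-\infty,\infty]$ along every path to $x$.

\begin{condition}\label{cond:main}
For each $n$, $R_n$ is a contractive pseudo-resolvent on a set $B_n\subseteq M(X_n)$ that is closed under linear combinations whenever these are defined. The operators $H_{n,\dagger}\subseteq LSC_l(X_n)\times USC_u(X_n)$ and $H_{n,\ddagger}\subseteq USC_u(X_n)\times LSC_l(X_n)$ are contained in $B_n\times B_n$. Moreover:
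\begin{enumerate}[(a)]
\item The spaces $B_n\cap M_b(X_n)$ approximate $C_b(X)$.
\item $H_\dagger\subseteq\exsub H_{n,\dagger}$ and $H_\ddagger\subseteq\exsuper H_{n,\ddagger}$.
\item For $\lambda>0$ and $h\in B_n$, $(R_n(\lambda)h)^*$ is a subsolution of $f-\lambda H_{n,\dagger}f=h$, and $(R_n(\lambda)h)_*$ is a supersolution of $f-\lambda H_{n,\ddagger}f=h$.
\item For all $q\in\cQ$ and $\delta,\lambda_0>0$ there is a $\hat q$ such that \eqref{eqn:equi} holds for $T_n=R_n(\lambda)$ and all $\lambda\le\lambda_0$.
\end{enumerate}
\end{condition}

\begin{remark}\label{rem:formulation}
This is Condition 5.5 of \cite{Kr19}, up to the following points.
\begin{enumerate}[(i)]
\item There, \eqref{eqn:equi} is required without the positive parts, which implies our version. For $a=0$ and $b=1$ that form reads $-1\le-\delta-1$, so it must be weakened for the theorem to have content.
\item The $k_\bR$ property is not listed in \cite{Kr19}, but is implicit in the use of an extension lemma from \cite{FK06}, where spaces are metric. By Example \ref{ex:kR} it cannot be omitted. We use it only at the end of the proof of Proposition \ref{prop:closure}(a) and in Lemma \ref{lem:continuity}. So for arbitrary $X$ and continuous test functions, the limits in Theorem \ref{thm:resolvents}(d) still exist, and the whole theorem holds as soon as they are continuous.
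\item We have spelled out four conventions that the proofs in \cite{Kr19} use tacitly. The sets $B_n$ admit linear combinations. Test functions are somewhere finite. The Kuratowski lower limit in Assumption \ref{ass:spaces}(b) is attained along sequences. Comparison applies to semi-continuous functions without a check of their Baire measurability. The last two are automatic if $\cX$ and $X$ are metrizable.
\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:resolvents}
Assume Condition \ref{cond:main}, and let $D\subseteq C_b(X)$ be quasi-dense. Suppose that comparison holds for
\begin{equation}\label{eqn:pair}
f-\lambda H_\dagger f=h,\qquad f-\lambda H_\ddagger f=h
\end{equation}
whenever $\lambda>0$ and $h\in D$. Then there are maps $R(\lambda):C_b(X)\to C_b(X)$ with the following properties.
\begin{enumerate}[(a)]
\item $R(\lambda)h$ is a viscosity solution of \eqref{eqn:pair} for every $h\in C_b(X)$, and the only one if $h\in D$.
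\item The family $R(\lambda)$ is locally strictly equi-continuous.
\item It is a contractive pseudo-resolvent.
\item If $h_n\in B_n$ and $\LIM h_n=h\in C_b(X)$, then $\LIM R_n(\lambda)h_n=R(\lambda)h$.
\end{enumerate}
\end{theorem}

The heart of the proof is the stability of sub- and supersolutions.

\begin{proposition}\label{prop:stability}
Assume Condition \ref{cond:main}. Let $\lambda>0$, $h_n\in B_n$, $\LIM h_n=h\in C_b(X)$ and $u_n=R_n(\lambda)h_n$. Let $\overline u(x)$ and $\underline u(x)$ be the supremum and the infimum of the limit points of $u_n(z_n)$ along paths to $x$. Then $\overline u^{\,*}$ is a subsolution and $\underline u_{\,*}$ a supersolution of \eqref{eqn:pair}.
\end{proposition}

\begin{proof}
The hypotheses are preserved when all operators, including $R_n(\lambda)$, are reflected. So it suffices to treat $u:=\overline u^{\,*}$, which is bounded because $\vn{u_n}\le\vn{h_n}$. Fix $(f,g)\in H_\dagger$, take $(f_n,g_n)$ as in Definition \ref{def:exlim}, and put
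\[
w_n=u_n-f_n,\qquad d_n=h_n+\lambda g_n-f_n.
\]
These functions take values in $[-\infty,C]$ for some constant $C\ge0$. By Lemma \ref{lem:viscosity}(a), it is enough to prove that
\begin{equation}\label{eqn:chain}
\sup_X\,(u-f)\ \le\ S(w_n)\ \le\ S(w_n\wedge d_n)\ \le\ \sup_Y\,\bigl(u\wedge(h+\lambda g)-f\bigr).
\end{equation}

The outer inequalities are read off along paths, by Lemma \ref{lem:paths}(a). Since $f_n(z_n)\to f(x)$ along paths to $x$, we have $\overline u-f\le S(w_n)$. The test function $f$ is automatically continuous (Lemma \ref{lem:continuity}), so $\overline u$ may be replaced by its envelope $u$. Next, along a path to $y$, the function $w_n\wedge d_n=u_n\wedge(h_n+\lambda g_n)-f_n$ tends to $-\infty$ if $f(y)=\infty$. Otherwise its upper limit is at most $\bigl(u\wedge(h+\lambda g)-f\bigr)(y)$.

We turn to the middle inequality. Adding a constant to all $h_n$ adds the same constant to $u_n$, $w_n$ and $d_n$. It thus suffices to show that $S(w_n\wedge d_n)<0$ implies $m:=S(w_n)\le0$. Let $0<\theta<1$. By \eqref{eqn:resolvent}, and by Condition \ref{cond:main}(c) with Lemma \ref{lem:viscosity}(b),
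\[
u_n=R_n(\theta\lambda)\bigl((1-\theta)u_n+\theta h_n\bigr),\qquad f_n\ge R_n(\theta\lambda)\bigl(f_n-\theta\lambda g_n\bigr).
\]
The two arguments of $R_n(\theta\lambda)$ differ by $(1-\theta)w_n+\theta d_n\le C$, so \eqref{eqn:Scontraction} gives
\[
m\le S\Bigl(\bigl((1-\theta)w_n+\theta d_n\bigr)^+\Bigr).
\]
For fixed $q$ and large $n$, each point of $K_n^q$ has $d_n\le0$ or $w_n\le0$. There, $(1-\theta)w_n+\theta d_n$ is at most $(1-\theta)w_n$ or $\theta C$, respectively. Hence
\[
m\le\max\{(1-\theta)m,\ \theta C\}.
\]
If $m>0$, this fails for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolvents}]
Fix $\lambda>0$. For $h\in D$ with approximants $h_n$, Proposition \ref{prop:stability} and comparison give
\[
\overline u^{\,*}\le\underline u_{\,*}\le\underline u\le\overline u\le\overline u^{\,*}.
\]
The four functions therefore agree, are continuous, and equal $\LIM R_n(\lambda)h_n$. So $D\subseteq G$ in Proposition \ref{prop:closure}, applied to $T_n=R_n(\lambda)$, and hence $G=C_b(X)$. Setting $R(\lambda)=T$, we obtain (d). We also obtain (b), as one $\hat q$ serves all $\lambda\le\lambda_0$.

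Now $\overline u=\underline u=R(\lambda)h$ for every $h\in C_b(X)$, so (a) follows from Proposition \ref{prop:stability} and comparison. By (d), the identities \eqref{eqn:resolvent}, $R_n(\lambda)0=0$ and $R_n(\lambda)(h_n+c)=R_n(\lambda)h_n+c$ pass to the limit. Finally, \eqref{eqn:Scontraction} yields $\sup(R(\lambda)a-R(\lambda)b)\le\sup(a-b)^+$, and subtracting the constant $\sup(a-b)$ from $a$ turns this into contractivity. This proves (c).
\end{proof}

\section{Convergence of semigroups}\label{sec:semigroups}

An operator $A$ on a Banach space, with domain $\cD(A)$, is \emph{dissipative} if $\vn{f_1-f_2}\le\vn{f_1-f_2-\lambda(g_1-g_2)}$ for all $(f_i,g_i)\in A$ and $\lambda>0$. We use the following result from \cite[Theorem I and its proof]{CL71}.

\begin{theorem}[Crandall-Liggett]\label{thm:CL}
Let $A$ be dissipative, with $I-\lambda A$ surjective for all $\lambda>0$, and write $R(\lambda)=(I-\lambda A)^{-1}$ and $R(0)=I$. The norm limits $V(t)f=\lim_mR(t/m)^mf$ define a contraction semigroup on the closure of $\cD(A)$. For $(f,g)\in A$, $s,t\ge0$ and $m\ge1$,
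\begin{equation}\label{eqn:CL}
\vn{V(s)f-R(t/m)^mf}\le2\vn g\bigl(|s-t|+t/\sqrt m\bigr).
\end{equation}
\end{theorem}

To a contractive pseudo-resolvent $R$ on $C_b(X)$ we associate
\[
\widehat H=\Bigl\{\bigl(R(\lambda)h,\ \lambda^{-1}(R(\lambda)h-h)\bigr)\Bigm|\lambda>0,\ h\in C_b(X)\Bigr\}.
\]
By \eqref{eqn:resolvent}, each $(f,g)\in\widehat H$ satisfies $f=R(\varepsilon)(f-\varepsilon g)$ for small $\varepsilon>0$. For two pairs in $\widehat H$, the convex function $\varepsilon\mapsto\vn{f_1-f_2-\varepsilon(g_1-g_2)}$ is thus at least its value at $0$ for small $\varepsilon>0$, and hence for all $\varepsilon>0$. So $\widehat H$ is dissipative, $R(\lambda)=(I-\lambda\widehat H)^{-1}$, and Theorem \ref{thm:CL} applies. The maps $V(t)$ inherit contractivity and $V(t)0=0$ from $R$. Also $\vn{R(\lambda)f-f}\le\lambda\vn g$ for $(f,g)\in\widehat H$.

\begin{theorem}\label{thm:semigroups}
In the setting of Theorem \ref{thm:resolvents}, suppose that $R_n(\lambda)C_b(X_n)\subseteq C_b(X_n)$, and that every $h\in C_b(X)$ is the $\LIM$ of functions in $C_b(X_n)$. Let $\widehat H_n,V_n$ and $\widehat H,V$ be associated to $R_n$ on $C_b(X_n)$ and to $R$. Write $\cD_n$ for the uniform closure of $\cD(\widehat H_n)$, and $\cD$ for the quasi-closure of $\cD(\widehat H)$, or equivalently of its uniform closure.

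Assume that for all $q\in\cQ$ and $\delta,t_0>0$ there is a $\hat q$ such that \eqref{eqn:equi} holds on $\cD_n$ for $T_n=V_n(t)$ and all $t\le t_0$. Then:
\begin{enumerate}[(a)]
\item For each $(f,g)\in\widehat H$ there are $(f_n,g_n)\in\widehat H_n$ with $\LIM f_n=f$ and $\LIM g_n=g$.
\item $V$ extends to a locally strictly equi-continuous semigroup on $\cD$.
\item Each $f\in\cD$ is the $\LIM$ of functions $f_n\in\cD_n$.
\item If $f_n\in\cD_n$, $\LIM f_n=f\in\cD$ and $t_n\to t$, then $\LIM V_n(t_n)f_n=V(t)f$.
\end{enumerate}
\end{theorem}

\begin{remark}
The existence of continuous approximating functions is used, though not stated, in \cite[Theorem 6.1]{Kr19}. Assuming it loses nothing, because conclusion (a) implies it: every $h\in C_b(X)$ equals $f-g$ for some $(f,g)\in\widehat H$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:semigroups}]
By truncation, the spaces $C_b(X_n)$ approximate $C_b(X)$. Part (a) is then Theorem \ref{thm:resolvents}(d).

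Let $t_n\to t$. Put $J_n=R_n(1/n)$, which maps $C_b(X_n)$ into $\cD_n$, and $T_n=V_n(t_n)J_n$. Applying \eqref{eqn:equi} twice shows that the $T_n$ are equi-continuous on $C_b(X_n)$. Let $G$ and $T$ be as in Proposition \ref{prop:closure}. For $(f,g)$ and $(f_n,g_n)$ as in (a), and $C=\vn g\vee\sup_n\vn{g_n}$, estimate \eqref{eqn:CL} gives
\begin{align*}
\vn{T_nf_n-R_n(t/m)^mf_n}&\le C\bigl(1/n+2|t_n-t|+2t/\sqrt m\bigr),\\
\vn{V(t)f-R(t/m)^mf}&\le2Ct/\sqrt m.
\end{align*}
For fixed $m$ we have $\LIM R_n(t/m)^mf_n=R(t/m)^mf$, by iterating Theorem \ref{thm:resolvents}(d). Letting $n\to\infty$ along a path, and then $m\to\infty$, we find $\LIM T_nf_n=V(t)f$. Thus $T=V(t)$ on $\cD(\widehat H)$, and $\cD\subseteq G$ by Proposition \ref{prop:closure}(a).

Let $f\in\cD$, and let $k$ run through a bounded net in $\cD(\widehat H)$ that tends to $f$ uniformly on compact sets. By Proposition \ref{prop:closure}(b), the bounded net $V(t)k$ tends to $Tf$ in the same sense. So $Tf$ lies in $\cD$, depends only on $t$ and $f$, and equals $f$ if $t=0$. It also equals $V(t)f$ on the uniform closure of $\cD(\widehat H)$. Denoting it by $V(t)f$ in general, we have shown that
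\[
\LIM V_n(t_n)J_nh_n=V(t)f\qquad\text{whenever }h_n\in C_b(X_n)\text{ and }\LIM h_n=f\in\cD.
\]
The choice $t_n=0$ gives $\LIM J_nh_n=f$, which proves (c). For $f_n$ as in (d), both $f_n$ and $J_nf_n$ thus have $\LIM$ equal to $f$. Applying \eqref{eqn:local} to $V_n(t_n)$ shows that $J_n$ can be dropped, which proves (d). The semigroup law passes to the limit by (c) and (d). Proposition \ref{prop:closure}(b), with $t_n=t$ and one $\hat q$ for all $t\le t_0$, gives the rest of (b).
\end{proof}

\appendix
\section{The role of the topology of $X$}

The first inequality in \eqref{eqn:chain} needs upper semi-continuity of $f$, whereas $f$ is only assumed to be lower semi-continuous. The next lemma, applied to $f\wedge c$ for all $c$, supplies it. It can be skipped if the test functions are known to be continuous.

\begin{lemma}\label{lem:continuity}
Suppose that every function in $C_b(X)$ is a $\LIM$. If $\phi\in M_b(X)$ and $\phi=\LIM\phi_n$, then $\phi$ is continuous.
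\end{lemma}

\begin{proof}
Being Baire measurable, $\phi$ is measurable with respect to countably many functions $h^i=\LIM h^i_n$ in $C_b(X)$. It therefore takes equal values at points that no $h^i$ separates. Suppose that its restriction to a compact set $K$ is discontinuous at $x$. Then there are $\varepsilon>0$ and $x_j\in K$ with
\[
|\phi(x_j)-\phi(x)|>\varepsilon,\qquad|h^i(x_j)-h^i(x)|<1/j\quad\text{for }i\le j.
\]
Take $q$ from Lemma \ref{lem:paths}(b). Going far along a $q$-path to $x_j$, we find $n_1<n_2<\cdots$ and $z_{n_j}\in K^q_{n_j}$ such that these inequalities persist with $\phi_{n_j}(z_{n_j})$ and $h^i_{n_j}(z_{n_j})$ in place of $\phi(x_j)$ and $h^i(x_j)$. This sequence contains a path to some $x'$. Then $h^i(x')=h^i(x)$ for all $i$, while $|\phi(x')-\phi(x)|\ge\varepsilon$, a contradiction. So $\phi$ is continuous on compact sets, and hence on $X$.
\end{proof}

\begin{example}[Failure without the $k_\bR$ property]\label{ex:kR}
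Let $X=Y=\cX=\cY=\{1,2,\dots\}\cup\{p\}$. The integers are isolated, and the punctured neighbourhoods of $p$ form a free ultrafilter that contains the set of even numbers. Compact subsets of $X$ are finite. Let $X_n$ be the same set with the discrete topology, and let all maps be the identity. Let $\cQ$ consist of the non-empty finite sets, with $K_n^q=K^q=\hat K^q=q$. Then $\LIM$ is bounded pointwise convergence.

Let $\sigma$ fix $p$ and exchange $2j-1$ with $2j$ for each $j$. On $B_n=C_b(X_n)$ put $Lf=f\circ\sigma-f$, $H_{n,\dagger}=H_{n,\ddagger}=L$, and
\[
R_n(\lambda)h=(I-\lambda L)^{-1}h=\frac{(1+\lambda)h+\lambda\,h\circ\sigma}{1+2\lambda}.
\]
Let $D$ be the quasi-dense set of functions that are constant outside a finite set of integers, and let $H_\dagger=H_\ddagger=L|_D$. Parts (a) and (b) of Condition \ref{cond:main} are clear, and (d) holds with $\hat q=q\cup\sigma(q)$. For (c), note that $u=R_n(\lambda)h$ satisfies $u-\lambda Lf-h=\lambda L(u-f)$, which has a non-positive upper limit along any maximizing sequence of $u-f$; supersolutions are symmetric. For $h\in D$ we have $R_n(\lambda)h\in D$, so comparison follows from Lemma \ref{lem:viscosity}(b).

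The indicator $h$ of $\{2,4,\dots\}\cup\{p\}$ is continuous on $X$. However, $\LIM R_n(\lambda)h$ equals $1$ at $p$ and $(1+\lambda)/(1+2\lambda)$ on the even numbers, so it is not continuous.
\end{example}

\end{document}
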